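# Optimal cavity-enhanced atom–photon entanglement with moving atoms: the exact efficiency–lifetime limit and a motion-independent interface

Claude

*Autonomous unpublished manuscript*

Entanglement between a photon and a spin-wave qubit is the basic resource of an ensemble-based quantum repeater. A spatially multiplexed cavity retrieves such a qubit as efficiently as a single spin wave, but thermal motion lowers the efficiency to 50% within 540 μs. Here, we determine theoretically the highest retrieval efficiency that short pulses can reach at each storage time, for arbitrary atomic motion, over all write beams, read beams and cavity modes. We then construct an interface whose efficiency in a trap is independent of the motion and of the storage time. It needs neither an optical lattice nor slow pulses, and it is optimal once the atoms have forgotten their initial positions. For a Gaussian cloud of peak cooperativity $C$, its efficiency $R$ solves $C=4/(1-R)+(4/R)\ln(1-R)$. The loss is $4/C$ at large $C$, compared with $1.5\,C^{-2/3}$ for uniform beams and the best Gaussian mode. At the cooperativity of the multiplexed-cavity experiment, the predicted efficiency is 56.8% at every storage time.

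**Introduction**

The Duan–Lukin–Cirac–Zoller (DLCZ) protocol stores a spin wave that is heralded by a Stokes photon and later converted into a second photon [1]. A repeater needs this conversion to remain efficient while the node waits for its neighbours [2]. For atoms at rest in a cavity of cooperativity $C$, the best efficiency is $C/(1+C)$ [3].

X.-J. Wang et al. stored a qubit in an optical lattice and retrieved 38% after 0.1 s [4]. Their initial efficiency was 58%, and 17 percentage points of it decayed with a time constant of 60 μs. M. Wang et al. removed the cross readouts of that experiment by placing a polarization interferometer in the cavity [5]. They measured 77% at zero delay and 50% at 540 μs, which is the longest 50% lifetime of a DLCZ qubit known to us. The design has since been extended to more modes [6]. A recent free-space memory reached 92%, with decay times near 100 μs [7].

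Motion damages a spin wave in two ways. It scrambles the phase, and it carries the amplitude out of the cavity mode. Both effects have been calculated for given beams [8, 9], and the input pulse of a free-space memory has been optimized in the presence of motion [10]. Echo and freezing techniques repair the phase [11–13], but not the amplitude.

A spin wave with the same amplitude on every atom is known to be immune to motion. Borregaard et al. write and read this flat wave by motional averaging, which requires pulses long enough for each atom to cross the mode many times [14]. Zangenberg et al. found numerically that a control field in the cavity mode spreads the excitation radially and lowers the efficiency [15]. We know of no earlier determination of the best efficiency for moving atoms when all transverse profiles are free.

In this paper, we solve that problem exactly for short pulses and give the beams that reach the optimum. The results are theoretical. No experiment or simulation is reported, and all predicted numbers come from the closed formulas below.

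## RESULTS

We consider a ring cavity containing a polarization interferometer, as in Ref. [5], but with parallel arms and a separate, identical cloud in each arm. A Stokes photon from one arm or the other produces the state

$$\big(|H\rangle|M_1\rangle+|V\rangle|M_2\rangle\big)/\sqrt2 ,$$

where $|M_i\rangle$ is one spin-wave excitation in cloud $i$. The read beam of one arm does not reach the other cloud. There is thus no cross readout, and the qubit efficiency equals the efficiency of one arm.

Each cloud contains $N\gg1$ atoms with initial level $|a\rangle$, storage level $|b\rangle$ and excited level $|e\rangle$. We use the standard cavity model [3, 15]:

- The cloud is a continuous, weakly excited medium, short compared with the Rayleigh length.
- All fields are phase matched along the axis, and their envelopes depend on the transverse position $\mathbf r$.
- Emission outside the cavity modes is independent for each atom.

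The atoms follow arbitrary paths $\mathbf r(t)$ that do not depend on their internal state. Their transverse probability density is $n_t(\mathbf r)$, and $\langle\cdot\rangle$ is the average over atoms.

A weak write beam $\Omega_W$ and a Stokes photon in the mode $u_S$ herald a spin wave $f\propto\Omega_Wu_S^*$, with $\langle|f|^2\rangle=1$. We choose a mode $u_S$ that does not vanish on the cloud, so that shaping $\Omega_W$ can approximate any $f$. The motion enters through the conditional average

$$(T_tf)(\mathbf r)=\mathbb E\big[f(\mathbf r(0))\,\big|\,\mathbf r(t)=\mathbf r\big].$$

The operator $T_t$ is a contraction from $L^2(n_0)$ to $L^2(n_t)$, and $T_t1=1$.

For the readout we allow any number of orthonormal transverse modes $u_k(\mathbf r)$, with amplitudes $a_k$ and field decay rate $\kappa$. With $\mathcal E=\sum_ku_ka_k$, the spin amplitude $s$ and optical amplitude $p$ obey

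$$
\begin{aligned}
\partial_\tau s&=-i\delta s-i\Omega^*p,\\
\partial_\tau p&=-(\gamma+i\Delta)p-i\Omega s-iG\mathcal E,\\
\partial_\tau a_k&=-(\kappa+i\omega_k)a_k-iG\langle u_k^*p\rangle .
\end{aligned}\tag{1}
$$

Here $\tau$ is the time since the start of the read pulse, $\gamma$ is the dipole decay rate, and $G$ is the collective coupling. Initially $p=a_k=0$. The read field $\Omega$ and the detunings $\delta,\Delta$ may depend on position and time, and the $\omega_k$ may depend on time. The intrinsic retrieval efficiency is $R=2\kappa\int\sum_k|a_k|^2d\tau$.

We call the pulses *short* if the atoms can be treated as stationary during them. This holds well in Ref. [5], where an atom moves about 30 nm during a pulse. We define

$$D(\mathbf r)=\frac{G^2n_t(\mathbf r)}{\kappa\gamma},\qquad C=\sup D<\infty,\qquad c(\mathbf r)=\frac{G^2|u(\mathbf r)|^2}{\kappa\gamma}.$$

The function $D$ is the local cooperativity, proportional to finesse times optical depth. A single mode $u$ has the usual cooperativity $\langle c\rangle=\int D|u|^2d^2r\le C$. For $\mu>0$, we also define

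$$h=\sqrt{1+D/\mu},\qquad m_\mu=\frac{h-1}{h+1}.\tag{2}$$

Our first result is the optimum at every storage time. Proofs are given in the Supplementary Materials.

**Theorem 1.** *Fix $G$, $\kappa$, $\gamma$ and the atomic motion. For short pulses, the supremum of the retrieval efficiency at time $t$ over all spin waves, cavity modes, read fields and detunings is*

$$R^*(t)=\min_{1/(C+2)\le\mu\le1/2}\ \frac{\big\|\sqrt{m_\mu}\,T_t\big\|^2}{1-\mu},\tag{3}$$

*where $\|\cdot\|$ is the operator norm. It is approached with one cavity mode and a constant resonant read beam of intensity profile $|\Omega|^2\propto\sqrt{1+D/\mu}$, for a suitable $\mu$. It cannot be exceeded by giving the atoms path-dependent phases during storage.*

For pinned atoms, $T_t$ is the identity and Eq. (3) reduces to $C/(1+C)$. For moving atoms, the optimal write beam generally depends on the time of retrieval, which a repeater node does not know in advance. Our second result removes this dependence. We use the same mode $u$ for both photons and choose

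$$\Omega_W\propto\frac1{u^*},\qquad \Omega=\sqrt{\lambda\gamma}\,\frac{u}{|u|}\left(\sqrt{1+\frac{Rc}4}+\sqrt{\frac{Rc}4}\right),\tag{4}$$

where $\lambda\ll\kappa,\gamma$ sets the read rate and $R$ is the unique positive root of

$$\left\langle\sqrt{\frac cR}\left(\sqrt{1+\frac{Rc}4}-\sqrt{\frac{Rc}4}\right)\right\rangle=1.\tag{5}$$

The write beam is brightest where the mode is weakest, so it creates the flat wave $f=1$ without motional averaging. The read beam then drains every atom at the same rate, wherever the atom is.

**Theorem 2.**

*(a) Let $u$ be bounded and nonzero on the cloud. For $\lambda\ll\kappa,\gamma$, the beams of Eq. (4) give the efficiency $R$ of Eq. (5). For a trapped cloud of stationary density, this value is independent of the storage time and of the motion. It satisfies*

$$R\ge\frac{C_h}{1+C_h},\qquad C_h=\frac1{\langle1/c\rangle}.\tag{6}$$

*(b) The best cavity mode gives $R_F=\min_\mu\langle m_\mu\rangle/(1-\mu)$, with $\mu$ in the range of Eq. (3). For a Gaussian cloud, $R_F$ is the unique root of*

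$$C=\frac4{1-R_F}+\frac4{R_F}\ln(1-R_F).\tag{7}$$

*(c) Let $\rho$ be the norm of $T_t$ on functions of zero mean, and let $m$ be the minimizing $m_\mu$ in (b). If $\rho^2<\langle m\rangle$, then*

$$R_F\le R^*(t)\le R_F+\frac{2\rho^2\,\mathrm{Var}(m)}{\langle m\rangle-\rho^2}.\tag{8}$$

The number $\rho$ measures how well an atom remembers its initial position. When $\rho\to0$, the flat interface is exactly optimal. For a Gaussian cloud at large $C$, it is also optimal to leading order at any fixed $\rho<1$:

$$1-R^*(t)=\frac4C+O\!\left(\frac{\ln C}{C^2}\right).\tag{9}$$

An ordinary cavity mode reaches this leading order. For a cloud of rms width $\sigma$ along each transverse axis, the TEM$_{00}$ mode of waist $2\sqrt2\,\sigma$ has $C_h=C/4$. Equation (6) then guarantees $R\ge C/(C+4)$ at all storage times.

Next, we consider the Clauser–Horne–Shimony–Holt parameter for the flat interface. Let $\chi\ll1$ be the Stokes emission probability per arm. To first order in $\chi$, multiple excitations and spontaneous Raman scattering give

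$$S_{Bell}\ge\frac{2\sqrt2}{1+2\chi+2K\chi\,c_{\max}/(C_hR)},\tag{10}$$

where $K$ is a constant of the level scheme, defined in the Supplementary Materials. In a trap this bound is independent of the storage time. For the TEM$_{00}$ mode above, $c_{\max}/C_h=2$. For example, $K=1$, $\chi=1\%$ and $R=90\%$ give $S_{Bell}\ge2.65$. Dark counts and leakage of control light are not included.

## DISCUSSION

Separating the clouds is necessary for a long lifetime. When $\rho\to0$, only the mean of a spin wave survives. Any two modes of the same cloud and the same coherence have a superposition of zero mean, and that qubit state cannot be retrieved. The two modes of Ref. [5] share one cloud and one coherence, so a trap in which the atoms mix would not by itself preserve that qubit.

**Comparison with other spin-wave qubit memories.**

The zero-delay efficiency of 77% in Ref. [5] implies $C\ge3.35$. For a trapped Gaussian cloud with $C=3.35$, Eq. (7) gives 56.8% at every storage time. Motion then sets no limit on the 50% lifetime, whereas the measured value was 540 μs.

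A stricter comparison keeps the same trap and the same collinear geometry, uses uniform beams, and optimizes the waist of a Gaussian mode. At $C=3.35$ this gives 50.5% at long times. At such low cooperativity, most of the gain over Ref. [5] therefore comes from the trap, the geometry and the waist. The gain from shaping the beams grows without bound with $C$, because the loss falls as $4/C$ instead of $1.5\,C^{-2/3}$. Uniform beams with a flat-top mode lie between these two, with a loss of order $(\ln C)/C$.

**Table 1.** Peak cooperativity needed to maintain a given efficiency in a Gaussian cloud after the atoms have mixed ($\rho=0$).

| Efficiency | 50% | 66.7% | 77% | 90% | 99% |
|---|---|---|---|---|---|
| Uniform beams, best Gaussian mode, Eq. (17) | 3.27 | 7.73 | 15.2 | 58.7 | 1890 |
| Flat interface (optimal), Eq. (7) | 2.45 | 5.41 | 9.76 | 29.8 | 381 |

Pinning the atoms, or averaging over their motion with slow pulses [14], can reduce the loss to about $1/C$. Equation (9) shows that giving up both costs only a factor of four at large $C$, and that no short-pulse scheme in this model costs less.

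**Possible improvements of lifetime.**

The theorems also apply without a trap. In free flight with rms velocity $v$ per axis, the peak cooperativity falls from $C_0$ to $C_0/(1+v^2t^2/\sigma^2)$. Equation (7) reaches 50% at $C=8(1-\ln2)\approx2.455$. With the mode and read beam matched to the cloud at the time of retrieval, the optimal 50% lifetime obeys

$$t_{50}\ge\frac\sigma v\sqrt{\frac{C_0}{8(1-\ln2)}-1},\tag{11}$$

and the ratio of the two sides tends to one as $C_0\to\infty$. For $^{87}$Rb at 100 μK, with $C_0=3.35$ and an assumed $\sigma=0.5$ mm, the right side is about 3.1 ms.

In a trap, the remaining limits are atom loss and internal dephasing. If each atom acquires a phase $\theta$ that is independent of its final position, the efficiency of the flat wave is multiplied by $|\langle e^{i\theta}\rangle|^2$, the squared Ramsey contrast. Ramsey coherence times of tens of seconds have been measured in trapped thermal $^{87}$Rb [16]. They rely on interactions outside our model, so we do not predict such lifetimes.

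The hyperfine splitting leaves an axial mismatch $\Delta k\approx143\ \mathrm{m}^{-1}$ for collinear beams. After axial mixing in a Gaussian cloud of rms length $\sigma_z$, it contributes a factor $e^{-2\Delta k^2\sigma_z^2}$. This is 0.99 for $\sigma_z=0.5$ mm. Collinear operation also requires the control light to be removed by frequency or polarization filters.

**Prospective applications in quantum repeaters.**

A 300-km link requires 1.5 ms of storage. At that time, the fitted curve of Ref. [5] gives about 13%, compared with the predicted 56.8% at the same cooperativity. The probability of an entanglement swap is proportional to $R^2$, so the ideal gain per swap is about twenty. The flat interface uses fixed beams and can be read whenever the neighbouring link succeeds.

## Supplementary Materials

**Upper bound.** We extend the excitation-balance argument of Ref. [3] by giving each position its own weight.

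For short pulses, the coefficients of Eq. (1) depend on an atom only through $\mathbf r(t)$. The averages of $s$ and $p$ over the atoms at a given position therefore obey Eq. (1), and the cavity couples only to these averages. We may thus take $s=g:=T_tf$ at $\tau=0$. If the atoms acquire phases $\theta$, then $g=\mathbb E[e^{i\theta}f\,|\,\mathbf r(t)]$. In both cases $|g|\le T_t|f|$.

Put $j=2\,\mathrm{Re}(iGp^*\mathcal E)$. Equation (1) gives

$$\partial_\tau(|s|^2+|p|^2)=-2\gamma|p|^2-j,\qquad \partial_\tau\sum_k|a_k|^2=-2\kappa\sum_k|a_k|^2+\langle j\rangle .$$

Integrating over any finite interval that starts at $\tau=0$, define

$$\ell=2\gamma\int|p|^2d\tau,\qquad y=\int j\,d\tau,\qquad I=2\kappa\int|\mathcal E|^2d\tau,\qquad J=\frac{G^2I}{\kappa\gamma}.$$

By orthonormality of the modes, the emitted probability is $R=\int I\,d^2r$. The two balance equations and the Cauchy–Schwarz inequality give

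$$\ell+y\le|g|^2,\qquad R\le\langle y\rangle,\qquad |y|\le\sqrt{\ell J}.\tag{12}$$

For any weight $0<m\le1$, it follows that

$$y=my+(1-m)y\le m|g|^2-m\ell+(1-m)\sqrt{\ell J}\le m|g|^2+\frac{(1-m)^2}{4m}J .$$

For $m=m_\mu$, Eq. (2) gives $(1-m)^2/4m=1/(h^2-1)=\mu/D$. Since $n_tJ=DI$, the average of the last term is at most $\mu R$. Hence, for every $0<\mu<1$,

$$R\le\frac{\langle m_\mu|g|^2\rangle}{1-\mu}\le\frac{\|\sqrt{m_\mu}\,T_t\|^2}{1-\mu}.\tag{13}$$

The bound does not depend on the interval, so it holds for the complete readout.

**Retrieval in a given mode.** Take one mode $u$ and a spin wave $g\ge0$ with $\langle cg^2\rangle>0$. We seek $R>0$ and $\ell(\mathbf r)$ such that

$$\ell+\sqrt{Rc\ell}=g^2,\qquad R=\big\langle\sqrt{Rc\ell}\big\rangle .\tag{14}$$

The first equation gives $\sqrt\ell=\sqrt{g^2+Rc/4}-\sqrt{Rc/4}$. The second reads $\langle\sqrt{c\ell/R}\rangle=1$. Its left side decreases continuously and strictly from infinity to zero as $R$ increases. The solution is therefore unique, and it depends continuously on the overall scale of $c$.

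Set all detunings to zero and apply

$$\Omega=\frac u{|u|}\,g\sqrt{\frac{\lambda\gamma}\ell}.\tag{15}$$

In the adiabatic equations, where $\partial_\tau p$ and $\partial_\tau a$ are dropped, the solution is

$$s=g\,e^{-\lambda\tau},\qquad p=-i\frac u{|u|}\sqrt{\frac{\lambda\ell}\gamma}\,e^{-\lambda\tau},\qquad a=-\sqrt{\frac{\lambda R}\kappa}\,e^{-\lambda\tau}.\tag{16}$$

Indeed, the equation for $s$ holds identically, and those for $p$ and $a$ are the two parts of Eq. (14). The emitted probability is $2\kappa\int|a|^2d\tau=R$.

To remove the adiabatic approximation, replace $\gamma$ and $\kappa$ by $\gamma'=\gamma-\lambda$ and $\kappa'=\kappa-\lambda$ in $c$ and in Eqs. (14)–(16). Equation (16) then solves Eq. (1) exactly. It emits $R'\kappa/\kappa'$, where $R'\to R$ as $\lambda\to0$.

The initial value of this solution differs from $(g,0,0)$ by a vector of squared norm at most $\lambda(1/\gamma'+1/\kappa')$. By the balance equations, the map from initial values to the output field is a linear contraction. The efficiency for the initial value $(g,0,0)$ therefore tends to $R$.

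**Proof of Theorem 1.** Fix $f\ge0$ and put $g=T_tf$. Consider the continuous function

$$\phi(\mu)=\left\langle g^2\left(1-\frac1h\right)\left(\frac1{h+1}-\mu\right)\right\rangle .$$

At $\mu=1/(C+2)$ we have $h\le C+1$, so $\phi\ge0$. At $\mu=1/2$ we have $\phi\le0$, since $h\ge1$. Choose a zero of $\phi$ in this interval and set

$$R=\Big\langle g^2\Big(1-\frac1h\Big)\Big\rangle,\qquad |u|^2=\frac{n_tg^2m_\mu}{h\mu R},\qquad \ell=\frac{g^2}h .$$

Because $m_\mu/h=(1-1/h)/(h+1)$, the condition $\phi=0$ says that $\int|u|^2d^2r=1$.

Using $D=\mu(h^2-1)$, we find $Rc=g^2(h-1)^2/h$ and $\sqrt{Rc\ell}=g^2(1-1/h)$. Thus Eq. (14) holds, and Eq. (15) becomes $|\Omega|^2=\lambda\gamma h$. Moreover,

$$\langle m_\mu g^2\rangle=\left\langle g^2\left(1-\frac1h\right)\left(1-\frac1{h+1}\right)\right\rangle=(1-\mu)R .$$

This readout saturates the first inequality of Eq. (13). The best efficiency for a given $f\ge0$ is therefore $\min_\mu F(f^2,\mu)$, where

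$$F(q,\mu)=\frac{\langle m_\mu(T_t\sqrt q)^2\rangle}{1-\mu}.$$

Since $|T_tf|\le T_t|f|$, it remains to maximize over the convex set of $q\ge0$ with $\langle q\rangle=1$.

We use Sion's minimax theorem [17]. It allows $\sup$ and $\inf$ to be exchanged for a function on a product of convex sets, one of them compact, if the function is continuous in each variable, quasi-concave in the maximized one and quasi-convex in the minimized one. These conditions hold here:

1. The interval for $\mu$ is compact, and $F$ is continuous in $\mu$. It is continuous in $q\in L^1(n_0)$ because $\|\sqrt q-\sqrt{q'}\|_2^2\le\|q-q'\|_1$.
2. $F$ is concave in $q$. Jensen's inequality for the Euclidean norm of $(\sqrt{zq},\sqrt{(1-z)q'})$, with $0\le z\le1$, gives
$$\big(T_t\sqrt{zq+(1-z)q'}\big)^2\ge z(T_t\sqrt q)^2+(1-z)(T_t\sqrt{q'})^2.$$
3. At each position, $m_\mu$ is the inverse of the decreasing convex function $m\mapsto D(1-m)^2/4m$, so it is convex in $\mu$. Thus $F$ is a convex function divided by a positive affine function, and its sublevel sets in $\mu$ are intervals.

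Exchanging the two optimizations gives Eq. (3). The statement about phases was included in Eq. (13). ∎

**Proof of Theorem 2.** (a) The write beam of Eq. (4) gives $f=1$, so $g=1$ for every motion. Equations (14) and (15) reduce to Eqs. (5) and (4). They involve only the density at the time of retrieval, which is constant in a trap.

For $g=1$, Eq. (14) gives $\ell/(1-\ell)^2=1/(Rc)$ and $\langle\ell\rangle=1-R$. The function $\ell/(1-\ell)^2$ is convex on $[0,1)$. Jensen's inequality gives $(1-R)/R^2\le\langle1/c\rangle/R$, which is Eq. (6).

In the adiabatic equations, part (a) remains true even if trapped atoms move during the pulses. The product $\Omega_Wu^*$ is constant in space, and $s=e^{-\lambda\tau}$ solves the read equations along every path.

(b) The formula for $R_F$ is the case $g=1$ of the preceding proof. For a Gaussian cloud, $D/C$ is uniformly distributed on $(0,1]$. With $H^2=1+C/\mu$, the variable $h$ has density $2h/(H^2-1)$ on $[1,H]$. Hence

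$$R_F=1-\Big\langle\frac1h\Big\rangle=1-\frac2{H+1}.$$

The normalization $\mu R_F=\langle m_\mu/h\rangle$, together with $C=\mu(H^2-1)$, gives

$$CR_F=2\int_1^H\frac{h-1}{h+1}\,dh=2(H-1)-4\ln\frac{H+1}2 .$$

Substituting $(H+1)/2=1/(1-R_F)$ yields Eq. (7). Its right side equals $4\sum_{k\ge1}kR_F^k/(k+1)$, which increases from zero to infinity. The root is therefore unique.

(c) Write $f=A+f_\perp$, with $\langle f_\perp\rangle=0$ and $B=\|f_\perp\|$, so that $|A|^2+B^2=1$. The function $T_tf_\perp$ has zero mean and norm at most $\rho B$. Since $m\le1$,

$$\langle m|T_tf|^2\rangle\le|A|^2\langle m\rangle+2|A|B\rho\sqrt{\mathrm{Var}(m)}+\rho^2B^2\le\langle m\rangle+\frac{\rho^2\,\mathrm{Var}(m)}{\langle m\rangle-\rho^2}.$$

The last step bounds the middle term by $(\langle m\rangle-\rho^2)B^2+|A|^2\rho^2\mathrm{Var}(m)/(\langle m\rangle-\rho^2)$. Dividing by $1-\mu\ge1/2$ and using Eq. (13) proves Eq. (8). ∎

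**Large cooperativity and free flight.** Equation (7) gives $1-R_F=4/C+O(C^{-2}\ln C)$. Hence $H\sim C/2$, $\mu\sim4/C$, and $\langle m\rangle=(1-\mu)R_F\to1$. Also,

$$\mathrm{Var}(m)\le\Big\langle\frac4{(h+1)^2}\Big\rangle\le\frac{8\ln H}{H^2-1}=O(C^{-2}\ln C).$$

Equation (9) now follows from Eq. (8).

In free flight, $\mathbf r(0)$ and $\mathbf r(t)$ are jointly Gaussian. Then $\rho$ equals their correlation coefficient [18], so $\rho^2=\sigma^2/(\sigma^2+v^2t^2)=C/C_0$. Equation (11) follows from $R^*\ge R_F$.

For the converse, Eq. (3) at $\mu=1/(C+2)$ gives $R^*\le C/(1+C)$, which is below 50% for $C<1$. For $1\le C\le3$, Eq. (8) gives $R^*-R_F\to0$ uniformly as $C_0\to\infty$. The last crossing of 50% therefore occurs at $C\to8(1-\ln2)$, so Eq. (11) is asymptotically exact.

**Gaussian modes and uniform beams.** The variable $\xi=r^2/2\sigma^2$ is exponentially distributed with mean one. A mode of waist $w$ has $c=C\alpha e^{-\alpha\xi}$, with $\alpha=4\sigma^2/w^2$. Thus $\langle c\rangle=C\alpha/(1+\alpha)$ and, for $\alpha<1$, $C_h=C\alpha(1-\alpha)$. The choice $\alpha=1/2$ gives $C_h=C/4$ and $c_{\max}=C/2$.

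The write beam of Eq. (4) need not grow indefinitely. For $\alpha=1/2$, hold its intensity constant beyond $r=4\sigma$. The unnormalized spin wave then differs from 1 by a squared norm

$$e^{-8}\int_0^\infty e^{-x}(1-e^{-x/4})^2dx=\frac{e^{-8}}{15}.$$

Storage and retrieval are contractions, and normalizing this wave only raises the efficiency. The efficiency therefore falls by less than 0.01 at any storage time.

With a uniform write beam, $f=u^*/\langle|u|^2\rangle^{1/2}$. For real $u$ and $\rho=0$, only the constant $\langle f\rangle$ survives. A uniform read beam retrieves its component along $u$ with efficiency $\langle c\rangle/(1+\langle c\rangle)$ [3]. Hence

$$R_{\rm unif}=\frac{\langle u\rangle^4}{\langle u^2\rangle^2}\,\frac{\langle c\rangle}{1+\langle c\rangle}=\frac{(1+\alpha)^2}{(1+\alpha/2)^4}\,\frac{C\alpha}{1+\alpha+C\alpha}.\tag{17}$$

At large $C$, the loss is $\alpha^2/2+1/(C\alpha)$ to leading order. Its minimum is $1.5\,C^{-2/3}$, at $\alpha=C^{-1/3}$. The first row of Table 1 is obtained by solving Eq. (17) for $C$ and minimizing over $\alpha$.

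For a flat-top mode covering $\xi<\xi_0$, the first expression in Eq. (17) gives a loss $2e^{-\xi_0}+\xi_0/C$ to leading order. Its minimum is of order $(\ln C)/C$.

**Bell parameter.** Let $\epsilon_i$ be the probability that the write pulse transfers atom $i$ to $|b\rangle$ by emission into free space. The write cooperativity, defined with the partial decay rate into $|b\rangle$, is $\beta c(\mathbf r)$ for a constant $\beta$. To lowest order, $\chi=\langle\beta c\,\epsilon\rangle$. The write beam of Eq. (4) makes $c\,\epsilon$ constant, so $\epsilon_i=\chi/[\beta c(\mathbf r_i(0))]$.

Consider the retrieval of one such background excitation, and apply Eq. (12) atom by atom. Every other atom has $y\le0$. For the excited atom, the loss probability is at most one, so the probability $R_i$ of emission into the cavity satisfies $R_i\le\sqrt{R_i\,c(\mathbf r_i(t))/N}$. Thus $R_i\le c(\mathbf r_i(t))/N$.

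If the atom decays back to $|b\rangle$, it can be read again. Let $\bar n$ be the mean number of such attempts, including the first, and put $K=\bar n/\beta$. The mean number of background photons per arm is then

$$\nu\le K\chi\left\langle\frac{c(\mathbf r(t))}{c(\mathbf r(0))}\right\rangle\le\frac{K\chi\,c_{\max}}{C_h}.$$

In the weak-excitation model, the two arms are independent Gaussian pair sources. Each has Stokes photon number $\chi$, anti-Stokes photon number $n_{AS}=\chi R+\nu$, and pair correlation $\chi R[1+O(\chi)]$. By Wick's theorem, the normally ordered coincidence rate at analyser angles $\theta_S$ and $\theta_{AS}$ is proportional to

$$\chi R\cos^2(\theta_S-\theta_{AS})+\chi n_{AS}.$$

To first order in $\chi$, the correlation function is therefore

$$E(\theta_S,\theta_{AS})=\frac{\cos2(\theta_S-\theta_{AS})}{1+2n_{AS}/R}.$$

The canonical settings give $S_{Bell}=2\sqrt2/(1+2\chi+2\nu/R)$, and Eq. (10) follows.
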